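\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Vss}{\overline{V}^{\,ss}_{k,a_p}}
\newcommand{\Drig}{D^{\dagger}_{\mathrm{rig}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Red}{Red}
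\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Reductions of slope 2 via Euler integrals]{REDUCTIONS OF CRYSTALLINE REPRESENTATIONS OF SLOPE 2 VIA EULER INTEGRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\ge5$. Ghate and Majumder computed the semisimplified mod $p$ reduction of the two-dimensional crystalline representations of $G_{\Qp}$ of slope $2$ and weight $k\ge 3p+4$, $k\not\equiv 6 \bmod (p-1)$. We give a short proof of their theorem which does not use the Local Langlands Correspondence. All eighteen cases, including the unramified characters, are read off from one $2\times2$ matrix of Euler integrals.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge5$. This note concerns the reduction modulo $p$ of the two-dimensional crystalline representations of $G_{\Qp}$ of slope $2$.

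For small weights the reduction was found by Edixhoven \cite{Edi92} and Breuil \cite{Bre03}, and for large slopes by Berger--Li--Zhu \cite{BLZ04} and Bergdall--Levin \cite{BL22}. For small slope and unbounded weight, Buzzard--Gee \cite{BG09,BG13} treated slopes in $(0,1)$ by reducing a lattice in a representation of $\GL_2(\Qp)$. Their method has since been applied to slope $1$ \cite{BGR18}, to slopes in $(1,2)$ \cite{BG15,GR25}, and to higher slopes under various restrictions \cite{Ars15,Ars21,NP25,BGV26}. Ghate and Majumder \cite{GM26} recently used it to settle slope $2$ outside one congruence class of weights. We give a different and much shorter proof of their result.

Let $E/\Qp$ be a finite extension with ring of integers $\cO$, maximal ideal $\fm$ and residue field $\F$, and let $v$ be the valuation with $v(p)=1$. For $k\ge2$ and $a_p\in\fm$, write $V_{k,a_p}$ for the irreducible crystalline representation with Hodge--Tate weights $(0,k-1)$ for which $\varphi$ has characteristic polynomial $x^2-a_px+p^{k-1}$ on $\Dcris(V_{k,a_p}^*)$. Write $\Vss$ for its semisimplified reduction over $\overline{\F}_p$. As usual, $\omega$ is the mod $p$ cyclotomic character, $\omega_2$ is a fundamental character of level $2$, and $\mu_\lambda$ is the unramified character with value $\lambda$ on a geometric Frobenius. For $p+1\nmid i$, let $\ind(\omega_2^i)$ be the irreducible representation with determinant $\omega^i$ on which inertia acts by $\omega_2^i\oplus\omega_2^{pi}$. We abbreviate
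\[
\Red(\lambda;i,j)=\mu_\lambda\,\omega^i\oplus\mu_{\lambda^{-1}}\,\omega^j,\qquad A=a_p/p^2 .
\]
Formulas for $\lambda$ and $\lambda+\lambda^{-1}$ are to be read modulo $\fm$.

\begin{theorem}[Ghate--Majumder {\cite[Theorem 1.1]{GM26}}]\label{main}
Suppose that $p\ge5$, $k\ge3p+4$ and $v(a_p)=2$. Write $r=k-2\equiv a \bmod (p-1)$ with $1\le a\le p-1$, and assume $a\ne4$. Then $\Vss$ is given by the following list.

\medskip\noindent\textbf{Case $a=1$:}
\[
\begin{cases}
\Red(\lambda;0,2),\quad \lambda=\frac{2A}{r(r+1)}, & \text{if } p\nmid r(r+1),\\[3pt]
\ind(\omega_2^{2p}), & \text{if } p\mid r+1 \text{ or } v(r-p)=1,\\[3pt]
\Red(\lambda;1,1),\quad \lambda+\lambda^{-1}=\frac{p-r}{a_p}, & \text{if } p^2\mid r-p.
\end{cases}
\]
\textbf{Case $a=2$:}
\[
\begin{cases}
\ind(\omega_2^{3p}), & \text{if } p\nmid r(r-1),\\[3pt]
\Red(\lambda;1,2),\quad \lambda=\frac{2pA}{r-2p}, & \text{if } v(r-2p)=1,\\[3pt]
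\Red(\lambda;1,2),\quad \lambda=\frac{pA}{p+1-r}, & \text{if } v(r-p-1)=1,\\[3pt]
\ind(\omega_2^{2p+1}), & \text{if } p^2\mid r-2p \text{ or } p^2\mid r-p-1.
\end{cases}
\]
\textbf{Case $a=3$:}
\[
\begin{cases}
\Red(\lambda;1,3),\quad \lambda=\frac{(r-3)A}{3\binom r3}, & \text{if } p\nmid \binom r4,\\[5pt]
\ind(\omega_2^{p+3})\cong\ind(\omega_2^{3p+1}), & \text{if } p\mid r(r-2),\\[3pt]
\Red(\lambda;2,2),\quad \lambda+\lambda^{-1}=A-\frac{r-2p-1}{2pA}, & \text{if } p\mid r-1,\\[3pt]
\ind(\omega_2^{4p}), & \text{if } p\mid r-3.
\end{cases}
\]
\textbf{Case $5\le a\le p-1$:}
\[
\begin{cases}
\Red(\lambda;a-1,2),\quad \lambda=\frac{(a-1)(a-2)A}{(r-a)(r-a+1)}, & \text{if } p\nmid (r-a)(r-a+1),\\[3pt]
\ind(\omega_2^{a+p}), & \text{if } p\mid r-a+1,\\[3pt]
\Red(\lambda;a,1),\quad \lambda=\frac{apA}{a-r}, & \text{if } v(r-a)=1,\\[3pt]
\ind(\omega_2^{a+1}), & \text{if } p^2\mid r-a.
\end{cases}
\]
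\end{theorem}

The proof in \cite{GM26} rests on the compatibility of the $p$-adic and mod $p$ Local Langlands Correspondences and on the structure of modular symmetric powers. It then needs a series of congruences for binomial sums, and separate Hecke computations for the various subquotients in each case. We use none of these.

We work instead with the $(\varphi,\Gamma)$-module of $V_{k,a_p}$. On a suitable disc with coordinate $z$, it is described by pairs of functions which agree to order $k-1$ at $z=1$. Integrating one polynomial over $[0,1]$ and over $[0,z]$ produces such a pair, and two such pairs form a basis. After an explicit shear, the matrix of Frobenius in this basis is close to an integral matrix. The reduction can then be read off from the leading coefficients of the integrals. The outcome is one statement for all congruence classes, Theorem~\ref{uniform}, and Theorem~\ref{main} follows from it by substitution. The only results we quote are general facts about $(\varphi,\Gamma)$-modules, which are stated in \S\ref{sec:pg}.

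Several of the ideas come from earlier work. Reductions were computed from explicit $(\varphi,\Gamma)$-modules in \cite{BLZ04}. The plan of writing down a Frobenius matrix on a closed disc, and making it integral by successive approximation, is that of Bergdall--Levin \cite{BL22} and Bergdall--Levin--Liu \cite{BLL23}, who work with Kisin modules. Lemma~\ref{round} is a simple variant of their descent. The integrals are the classical ones from the Pad\'e approximation of binomial series; see for instance \cite{Beu81}. What we add is their use as a basis in small slope, together with the shear of Lemma~\ref{shear}.

Section~\ref{sec:basics} contains the general lemmas and Section~\ref{sec:frame} the computation. Theorem~\ref{main} is deduced in Section~\ref{sec:cases}, and Section~\ref{sec:ex} gives examples.

\section{Basics}\label{sec:basics}

The hypotheses of Theorem~\ref{main} are in force from now on.

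\subsection{Notation}
Put $V=V_{k,a_p}$ and $h=k-1$. The polynomial $x^2-a_px+p^h$ has roots $\alpha,\beta\in E$ with $v(\alpha)=2$ and $v(\beta)=h-2$, and $\alpha/p^2\equiv A \bmod\fm$. Since $h\not\equiv5 \bmod (p-1)$, we can write uniquely
\[
h=(p-1)m+b,\qquad 7-p\le b\le4 .
\]
We have $m\ge4$ because $h\ge3p+3$. Set
\[
M=m+h=pm+b,\qquad \Phi=\mat\alpha00\beta,\qquad L(y)=\mat10y1 .
\]

Let $\cA$ be the ring of Laurent series $\sum_{i\in\mathbb Z}c_iu^i$ over $E$ which converge on the circle $v(u)=\frac12$. It is complete for the multiplicative valuation
\[
\nu\Bigl(\sum c_iu^i\Bigr)=\min_i\,\bigl(2v(c_i)+i\bigr).
\]
Thus $\nu(u)=1$, $\nu(p)=2$ and $\nu(\alpha)=4$. For a matrix, $\nu$ is the minimum over the entries. The symbol $O_\nu(d)$ denotes an element or matrix with $\nu\ge d$. We call a series \emph{integral} if all $c_i$ lie in $\cO$; it then has a reduction in $\F((u))$. We shall use the following observation repeatedly:
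\begin{equation}\label{const}
\text{a power series in $u^{-1}$ with $\nu\ge0$ is integral, and reduces to its constant term.}
\end{equation}

Let $R\subset\cA$ be the subring of power series in $u$, that is, of functions on the disc $v(u)\ge\frac12$. Let $\varphi$ be the $E$-linear substitution $\varphi(u)=u(u+p)^{p-1}$. In terms of $z=-u/p$,
\[
\varphi(z)=p^{p-1}z(1-z)^{p-1},\qquad \varphi(z)^m=p^{h-b}z^m(1-z)^{h-b}.
\]
We have $\nu(\varphi(u))=p$ and $\nu(\varphi(z))=p-2\ge3$. So $\varphi$ maps $1+z\cO[[z]]$ to units of $R$ of the form $1+O_\nu(3)$.

\subsection{Frames}
A \emph{frame} is a matrix $B\in M_2(R)$, with rows $Q=(Q_1,Q_2)$ and $S=(S_1,S_2)$, such that
\[
\det B\in z^m(1-z)^hR^\times\qquad\text{and}\qquad Q\equiv cS \bmod (1-z)^h\quad\text{for some }c\in E^\times .
\]
To a frame we attach the matrix
\[
C(B)=\varphi(B)^{-1}\,\Phi\,B\in\GL_2(\cA).
\]
By the formula for $\varphi(z)^m$, the matrix $\varphi(u)^mC(B)$ has entries in $R$, and $(u+p)^{-b}\det C(B)$ is a unit of $R$ with constant term $1$. If $U\in\GL_2(R)$, then $BU$ is a frame and $C(BU)=\varphi(U)^{-1}C(B)U$.

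\subsection{$(\varphi,\Gamma)$-modules}\label{sec:pg}
Let $\Delta$ be the torsion subgroup of $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$. By Lubin--Tate theory, the formal multiplicative group has a coordinate $X$ such that $\varphi(X)=X^p+pX$ and $\Delta$ acts on $X$ by the Teichm\"uller character. We identify $u$ with $X^{p-1}$. The primitive $p^j$-th roots of unity then correspond to the set $\Sigma_j$ of roots of $\varphi^{j-1}(u+p)$, and these roots are simple. Let $\cR$ be the Robba ring in $X$ over $E$, and $\cR^{\mathrm{int}}$ its subring of series with coefficients in $\cO$.

Let $G_\infty$ be the absolute Galois group of the cyclotomic $\mathbb Z_p$-extension of $\Qp$. It surjects onto the tame quotient of $G_{\Qp}$. Hence a semisimple mod $p$ representation of $G_{\Qp}$ stays semisimple on $G_\infty$, and is determined by this restriction. We use three standard results.

\begin{enumerate}
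\item[(F)] (Fontaine \cite{Fon90}, Cherbonnier--Colmez \cite{CC98}.) Representations of $G_\infty$ on finitely generated $\cO$-modules are equivalent to \'etale $\varphi$-modules over the $p$-adic completion of $\cO((u))$. For a representation of $G_{\Qp}$, this $\varphi$-module consists of the $\Delta$-invariants of its $(\varphi,\Gamma)$-module. The $(\varphi,\Gamma)$-module of a lattice in $V$ descends to $\cR^{\mathrm{int}}$, and extending scalars to $\cR$ gives $\Drig(V)$.
\item[(B)] (Berger \cite[\S II.2 and Th\'eor\`eme C]{Ber08}.) The module $\Drig(V)$ consists of those elements of $\cR[1/t]\otimes_E\Dcris(V)$ whose image under the localization map $\varphi^{-j}$ lies in $\mathrm{Fil}^0\bigl(\Qp(\mu_{p^j})((t))\otimes\Dcris(V)\bigr)$ for all large $j$. Here $t$ is the logarithm of the formal group.
\item[(K)] (Kedlaya \cite[Proposition 1.2.6]{Ked08}.) If $P$ is a square matrix over $\cR^{\mathrm{int}}$, then every vector $x$ over $\cR$ with $x=P\varphi(x)$ has entries in $\cR^{\mathrm{int}}[1/p]$.
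\end{enumerate}

We say that $\overline C\in\GL_2(\F((u)))$ \emph{computes the reduction} if the $\varphi$-module on which $\varphi$ has matrix $\overline C^{\,-1}$ corresponds to a representation with semisimplification $\Vss|_{G_\infty}$. This property is unchanged by a change of basis $\overline C\mapsto\varphi(U)^{-1}\overline CU$.

\begin{prop}\label{frame}
If $B$ is a frame and $C=C(B)$ is integral, then $C\bmod\fm$ computes the reduction.
\end{prop}

\begin{proof}
By integrality, $\varphi(u)^mC\in M_2(\cO[[u]])$ and $(u+p)^{-b}\det C\in1+u\cO[[u]]$. Hence
\[
C\in\GL_2\bigl(\cO[[u]][1/\varphi(u)]\bigr)\subset\GL_2(\cR^{\mathrm{int}}).
\]
In particular $C$ is analytic and invertible on the open unit disc away from $0$ and $-p$. If $B$ converges for $v(u)\ge s$, where $s\le\frac12$, then $\varphi(B)$ converges for $v(u)\ge s/p$. So the identity $B=\Phi^{-1}\varphi(B)C$ continues $B$ to the open unit disc. By induction, the same identity shows that:
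\begin{itemize}
\item away from $0$, the zeros of $\det B$ are the points of the sets $\Sigma_j$, each of order $h$;
\item the row $(\alpha^{j-1},-c\beta^{j-1})B$ vanishes to order at least $h$ on $\Sigma_j$, for all $j\ge1$.
\end{itemize}

The space $\Dcris(V)$ has a basis $e_1,e_2$ in which $\varphi$ has matrix $\Phi^{-1}$. Its filtration jumps at $-h$ and $0$, and $\mathrm{Fil}^0$ is not an eigenline, by weak admissibility. So we may scale the basis so that $\mathrm{Fil}^0$ is spanned by $c\alpha e_1+\beta e_2$. By (B), $\Drig(V)$ then consists of the $f_1e_1+f_2e_2$ with $f_1,f_2\in\cR$ such that $\alpha^{j-1}f_1-c\beta^{j-1}f_2$ vanishes to order at least $h$ on $\Sigma_j$ for all large $j$. At each point of $\Sigma_j$ this is a condition of colength $h$. By the two properties above, the columns of $B$ form a basis of $\Drig(V)$.

This basis is fixed by $\Delta$, and in it $\varphi$ has matrix $B^{-1}\Phi^{-1}\varphi(B)=C^{-1}$. Compare it with a basis coming from a lattice in $V$, as in (F). Both matrices of $\varphi$ lie in $\GL_2(\cR^{\mathrm{int}})$, so by (K) the transition matrix lies in $\GL_2(\cR^{\mathrm{int}}[1/p])$. Thus $C^{-1}$ defines the $\varphi$-module of a $G_\infty$-stable lattice in $V$. The proposition follows from the Brauer--Nesbitt theorem.
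\end{proof}

\subsection{Useful lemmas}
The first lemma identifies the matrices which will occur modulo $\fm$.

\begin{lemma}\label{modp}
Suppose that $\overline C=\smat0{-u^n}{u^{b-n}}\tau$ computes the reduction, where $\tau\in\F((u))$. Let $\theta\in\F$.
\begin{enumerate}
\item[(i)] If $\tau\in\theta u^d(1+u\F[[u]])$ with $\theta\ne0$ and $(p+1)d<n+p(b-n)$, then $\Vss\cong\Red(\theta^{-1};d,b-d)$.
\item[(ii)] If $b=2n$ and $\tau=\theta u^n$, then $\Vss\cong\Red(\lambda;n,n)$ with $\lambda+\lambda^{-1}=\theta$.
\item[(iii)] If $p+1\nmid b-2n$ and $\tau=\theta u^{b-n}$, where $\theta=0$ or $b>2n$, then $\Vss\cong\ind(\omega_2^{b+(p-1)n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(\varphi,\Gamma)$-module of $\mu_{\theta^{-1}}\omega^d$ has a basis vector $e$ on which $\varphi$ acts by $\theta^{-1}$ and $\Gamma$ by $\omega^d$. The vector $X^{-d}e$ is fixed by $\Delta$, and $\varphi$ multiplies it by $(\theta u^d)^{-1}$. Also, every element of $1+u\F[[u]]$ has the form $f/\varphi(f)$. So if $\overline C$ is made triangular, a diagonal entry with leading term $\theta u^d$ contributes the character $\mu_{\theta^{-1}}\omega^d$.

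(i) The map $\rho\mapsto\tau-u^{n+p(b-n)}/\varphi(\rho)$ is a contraction of $\tau(1+u\F[[u]])$. Let $\rho$ be its fixed point and put $y=u^{b-n}/\rho$. Then $(\varphi(y),1)\,\overline C=\rho\cdot(y,1)$. So the change of basis $L(-y)$ makes $\overline C$ triangular, with diagonal entries $u^b/\rho$ and $\rho$.

(ii) Enlarge $\F$ and triangularize the constant matrix $u^{-n}\overline C$.

(iii) Write $\tau=yu^{b-n}$. The change of basis $\smat1{-y}01L(u^{b-2n}\varphi(y))$ preserves the shape of $\overline C$ and replaces $y$ by $u^{(p-1)(b-2n)}\varphi^2(y)$. If $b>2n$, we iterate this, starting from $y=\theta$. The changes of basis converge and $y$ tends to $0$. So we may assume $\tau=0$.

The representation is then defined over $\F_p$, and is the space of solutions of $\varphi(x)=\overline Cx$ in a separable closure of $\F_p((u))$. This system amounts to $x_1^{p^2}=-u^{b+(p-1)n}x_1$. Inertia acts on $u^{1/(p^2-1)}$ by a fundamental character of level $2$ \cite[\S2.1]{Ber10}. So it acts on the solutions through $\omega_2^{b+(p-1)n}$ and its conjugate. Finally, $\det\Vss=\omega^h=\omega^b$.
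\end{proof}

The second lemma says that it is enough for $C(B)$ to be close to an integral matrix.

\begin{lemma}\label{round}
Let $B$ be a frame, let $C_0\in\GL_2(\cA)$ be integral, and put $\kappa=-\nu(C_0)-\nu(C_0^{-1})\ge0$. If $C_0^{-1}C(B)=1+O_\nu(\delta)$ with $(p-1)\delta>\kappa$, then $C_0\bmod\fm$ computes the reduction.
\end{lemma}

\begin{proof}
Let $\eta=\min(\delta,(p-1)\delta-\kappa)>0$. Write $C(B)=C_0(1+H+Y)$ with $\nu(H),\nu(Y)\ge\delta$, where all coefficients of $H$ lie in $\fm$ and all nonzero coefficients of $Y$ have $v\le0$. A monomial $yu^i$ occurring in $Y$ has $i\ge\nu(yu^i)>0$, so
\[
\nu(\varphi(yu^i))=\nu(yu^i)+(p-1)i\ge p\,\nu(yu^i).
\]
Hence $1+Y\in\GL_2(R)$, and $\nu(C_0^{-1}\varphi(Y)C_0)\ge p\nu(Y)-\kappa\ge\nu(Y)+\eta$. It follows that
\[
C\bigl(B(1+Y)^{-1}\bigr)=C_0\bigl(1+C_0^{-1}\varphi(Y)C_0\bigr)\bigl(1+H(1+Y)^{-1}\bigr)=C_0(1+H+Y')
\]
with $\nu(Y')\ge\nu(Y)+\eta$. Move the monomials of $Y'$ with coefficients in $\fm$ into $H$, and repeat. The changes of basis converge in $\GL_2(R)$. In the limit we obtain a frame with matrix $C_0(1+H_\infty)$, where $H_\infty$ has coefficients in $\fm$. Now apply Proposition~\ref{frame}.
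\end{proof}

The second row of our frame will have large denominators, so $\varphi(B)^{-1}$ cannot be estimated directly. The third lemma removes this row from $\varphi(B)^{-1}$ by an exact identity.

\begin{lemma}\label{shear}
Let $B$ be a frame with entries in $E[z]$, such that $Q_1\in1+z\cO[z]$ and $S_1\equiv\sigma z^m \bmod z^{m+1}$ for some $\sigma\in E$. Then there is a frame $B'$ with
\[
C(B')=\varphi(J)^{-1}\begin{pmatrix}\alpha Q\\ \beta\varphi(z)^{-m}S-\sigma\alpha Q\end{pmatrix},
\qquad\text{where}\quad J=\mat{Q_1}{Q_2}0{z^{-m}\det B/Q_1}.
\]
\end{lemma}

\begin{proof}
Write $S_1/Q_1=\sigma z^m+Z$, so that $Z\in z^{m+1}\cO[[z]][1/p]$, and put
\[
y=\sum_{i\ge1}(\alpha/\beta)^i\varphi^i(Z).
\]
Each $\varphi^i(z)$ is $p^{(p-1)(i-1)}\varphi(z)$ times an element of $R$ with $\nu=0$. Moreover $(p-1)(m+1)\ge h>v(\beta/\alpha)$. So the series converges, and $y\in\varphi(z)^{m+1}R\subset(1-z)^hR$. Therefore $B'=L(y)B$ is a frame.

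We have $B=L(\sigma z^m+Z)\diag(1,z^m)J$ and $(\beta/\alpha)y-\varphi(y)=\varphi(Z)$. Hence
\begin{align*}
C(B')&=\varphi(J)^{-1}\diag(1,\varphi(z)^{-m})\,L\bigl((\beta/\alpha)y-\varphi(y)-\varphi(Z)-\sigma\varphi(z)^m\bigr)\,\Phi B\\
&=\varphi(J)^{-1}L(-\sigma)\diag(\alpha,\beta\varphi(z)^{-m})\,B.\qedhere
\end{align*}
\end{proof}

\section{An explicit frame}\label{sec:frame}

Define $n\in\{1,2,3,4\}$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
 & n=1 & n=2 & n=3 & n=4\\ \hline
b\le1 & p\mid m-1 & \text{otherwise} & & \\ \hline
b=2 & p^2\mid m-1 & \text{otherwise} & & \\ \hline
b=3 & p\mid m-1 & p\mid m-2 & \text{otherwise} & \\ \hline
b=4 & p\mid m-1 & p\mid m-2 & \text{otherwise} & p\mid m\\ \hline
\end{array}
\]
Note that $m>n$. Write $(x)_i=x(x-1)\cdots(x-i+1)$ for the falling factorial, and put
\[
\gamma=\frac{p^n}{\alpha}\cdot\frac{(m-1)_n}{(M-n-1)_n},\qquad
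\sigma=\frac{\alpha}{p^n}\cdot\frac{(M-n)_n}{(m)_n}.
\]
The table simply records the least $n\ge1$ for which $\gamma\in\cO$. We refer to the case $b=3$, $v(m-1)=1$ as the \emph{special case}.

\begin{theorem}\label{uniform}
With this notation:
\begin{enumerate}
\item If $b<2n$ and $\gamma\notin\fm$, then $\Vss\cong\Red(\gamma^{-1};b-n,n)$.
\item If $b=2n$, then $\Vss\cong\Red(\lambda;n,n)$ with $\lambda+\lambda^{-1}=\gamma+\sigma$.
\item In the special case, $\Vss\cong\Red(\lambda;1,2)$ with $\lambda=\alpha/(p(m-1))$.
\item In all other cases, $\Vss\cong\ind(\omega_2^{b+(p-1)n})$.
\end{enumerate}
\end{theorem}

We first construct the frame.

\begin{lemma}\label{euler}
The polynomials
\begin{align*}
Q_1&=\sum_{i=0}^{n-1}q_i(-z)^i,&
S_1&=\sigma z^m\sum_{i=0}^{h-n}\binom{h-n}i\frac{(m)_n}{(m+i)_n}(-z)^i,\\
Q_2&=-\frac{p^n}{\alpha}\sum_{i=0}^{n-1}q_i'(-z)^{n-i},&
S_2&=z^m\sum_{i=0}^{h-n}\binom{h-n}i\frac{(m-1)_n}{(m+i-1)_n}(-z)^i,
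\end{align*}
where
\[
q_i=\binom{n-1}i\frac{(M-n)_i}{(m-1)_i},\qquad q_i'=\binom{n-1}i\frac{(m-n+i-1)_i}{(M-2n+i)_i},
\]
form a frame $B$ with $\det B=z^m(1-z)^h$.
\end{lemma}

\begin{proof}
For $l\in\{m-1,m\}$, let $I_l(z)$ and $I'_l(z)$ be the integrals of
\[
(x-z)^{n-1}x^{l-n}(1-x)^{h-n}\,dx
\]
over $[0,1]$ and over $[0,z]$ respectively. Their difference is the integral over $[z,1]$. The substitution $x=z+(1-z)x'$ shows that it is divisible by $(1-z)^h$. Expand the first factor of the integrand for $I_l$ and the last factor for $I'_l$, and evaluate the resulting beta integrals. Up to nonzero rational constants, $I_l$ and $I'_l$ are
\[
\sum_{i=0}^{n-1}\binom{n-1}i\frac{(l+h-n)_i}{(l-1)_i}(-z)^i
\qquad\text{and}\qquad
z^l\sum_{i=0}^{h-n}\binom{h-n}i\frac{(l)_n}{(l+i)_n}(-z)^i .
\]

Now consider the matrix
\[
\mat{I_m}{zI_{m-1}}{I'_m}{zI'_{m-1}},\qquad\text{whose entries have degrees}\quad\mat{n-1}{n}{M-n}{M-n}.
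\]
Its rows are congruent modulo $(1-z)^h$, and its second row is divisible by $z^m$. Its determinant has degree exactly $M=m+h$, so it is a nonzero constant times $z^m(1-z)^h$. Thus the matrix is a frame.

Scale the columns so that the first row becomes $(Q_1,Q_2)$. Then scale the second row so that the determinant becomes $z^m(1-z)^h$. The entries of the second row are now constant multiples of $S_1$ and $S_2$. The coefficients of $z^M$ and $z^m$ in the determinant show that both constants are $1$.
\end{proof}

Put $g=2n-b$, and let $\delta=1$ if $n\le3$ and $\delta=2$ if $n=4$. The following facts are immediate from the table and the inequality $b+p\ge7$.
\begin{enumerate}
\item[(a)] We have $-2\le g\le p-1$ and $|g|<(p-1)\delta$.
\item[(b)] For an integer $e$, the number $M-e$ is divisible by $p$ exactly when $e=b+pi$ for some integer $i$, and then $M-e=p(m-i)$. For $1\le e\le2n$ this forces $e=b$, by (a).
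\item[(c)] The number $(m-1)_{n-1}$ is a unit, except when $b=n=2$, where its valuation is at most $1$.
\item[(d)] If $b>n$, then $p\nmid m$. If $b\ge2n$, then $m\equiv n\bmod p$.
\end{enumerate}
For the frame $B$ of Lemma~\ref{euler}, define
\[
\Lambda=\diag(u^n,u^{b-n}),\qquad W=\Lambda^{-1}\diag(\alpha,\beta\varphi(z)^{-m})\,B .
\]
Substituting $-z=u/p$, we find that $\det W=(1+p/u)^b$ and
\begin{equation}\label{W}
W_{11}=\sum_{i=0}^{n-1}\frac{\alpha q_i}{p^iu^{n-i}},\qquad
W_{12}=-\sum_{i=0}^{n-1}q'_i\Bigl(\frac pu\Bigr)^i,\qquad
W_{22}=\Bigl(1+\frac pu\Bigr)^{b-h}\sum_{j=0}^{h-n}y_j\Bigl(\frac pu\Bigr)^j,
\end{equation}
where
\[
y_j=\frac{p^n}{\alpha}\binom{h-n}j\frac{(m-1)_n}{(M-n-1-j)_n},\qquad y_0=\gamma .
\]
All four entries of $W$ are power series in $u^{-1}$, and the constant term of $W$ is $\smat0{-1}1\gamma$.

\begin{lemma}\label{est}
We have $\gamma\in\cO$, and:
\begin{enumerate}
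\item[(i)] $Q_1\in1+z\cO[z]$ and $\nu(u^{-g}\varphi(Q_2))\ge\delta$.
\item[(ii)] Outside the special case, $\nu(W)\ge0$. In the special case the same holds after subtracting $\theta u^{-1}$ from $W_{22}$, where $\theta=p(h-1)(m-1)/(\alpha m)$.
\item[(iii)] Suppose $n\le b$. Then $\nu(\sigma u^g)\ge2$ if $g>0$, and $\nu(\sigma u^g)\ge0$ if $g\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b) and (d), $v(\gamma)$ equals $n-3+v((m-1)_n)$ if $n<b\le2n$, and $n-2+v((m-1)_n)$ otherwise. The table shows that this is never negative.

\emph{The entry $W_{11}$.} The $q_i$ lie in $\cO$ by (c); when $b=n=2$, note that $q_1=pm/(m-1)$. The $i$-th term of $W_{11}$ has $\nu=4-n-i+2v(q_i)$. This is nonnegative if $n+i\le4$. If $(n,i)=(3,2)$, then $q_i$ is divisible by $M-b=pm$. If $n=4$ and $i\ge1$, then $q_i$ is again divisible by $pm$, and now $p\mid m$. So $\nu(W_{11})\ge0$.

\emph{The entry $W_{12}$.} By (b), the denominator of $q'_i$ is a unit unless $(b,n,i)$ is $(3,2,1)$ or $(4,3,2)$. In the first case $q'_1=(m-2)/(pm)\in\cO$, and in the second $v(q'_2)\ge-1$. So $\nu(W_{12})=0$. Moreover, if $(b,n)\ne(4,3)$, then $Q_2\in p^{n-2}z\cO[z]$, and
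\[
\nu(u^{-g}\varphi(Q_2))\ge2(n-2)+(p-2)-g=b+p-6\ge\delta .
\]
If $(b,n)=(4,3)$, the bound drops by $2$, to $p-4\ge1=\delta$. This proves (i).

\emph{The entry $W_{22}$.} We must bound $j+2v(y_j)$. The denominator $(M-n-1-j)_n$ is the product of the positive integers $M-e$ with $n+j<e\le2n+j$. As $n<p$, at most one of them is divisible by $p$. If none is, then $v(y_j)\ge v(\gamma)\ge0$. Otherwise that factor is $p(m-i)$, where $e=b+pi$ and $i\ge0$. There are three possibilities.
\begin{itemize}
\item Let $i=0$. If $b\le2n$, the same factor occurs in the denominator of $\gamma$, so $v(y_j)\ge v(\gamma)\ge0$. If $b>2n$, then $n=1$, $j=b-2$ and $j+2v(y_j)\ge b-6+2v(m-1)$. This is negative only in the special case, where the term in question is $y_1p/u=\theta u^{-1}$.
\item Let $1\le i\le n$. Then $m-i$ is a factor of $(m-1)_n$, so $v(y_j)\ge n-3$. Hence $j+2v(y_j)\ge e-6\ge b+p-6>0$.
\item Let $i>n$. Then $n\le e-i<n+j$, so $h-(e-i)=(p-1)(m-i)$ is a factor of $(h-n)_j$. Hence $v(y_j)\ge n-3-v(j!)\ge n-3-j/4$. Since $j\ge e-2n$ and $e\ge b+2p\ge12$, we get $j+2v(y_j)\ge e/2+n-6>0$.
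\end{itemize}
As $(1+p/u)^{b-h}=1+O_\nu(1)$, this gives the assertion for $W_{22}$.

\emph{The entry $W_{21}$.} Since $\nu(W_{12})=0$, we have $\nu(W_{21})=\nu(W_{11}W_{22}-\det W)\ge0$. This includes the special case, where $\nu(W_{11})=3$ and $\nu(W_{22})\ge-1$. So (ii) holds.

\emph{The constant $\sigma$.} If $n\le b<2n$, then $pm$ is a factor of $(M-n)_n$. So $\nu(\sigma u^g)=6-b-2v((m-1)_{n-1})$, which is at least $2$ by (c). If $b\ge2n$, then $(m)_n$ is a unit by (d), so $\nu(\sigma u^g)\ge4-b\ge0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Apply Lemma~\ref{shear} to $B$. The diagonal entries of $J$ lie in $1+z\cO[[z]]$. Together with Lemma~\ref{est}(i), this gives $\Lambda^{-1}\varphi(J)\Lambda=1+O_\nu(\delta)$. Therefore
\begin{equation}\label{CB}
C(B')=\varphi(J)^{-1}\Lambda\,L(-\sigma u^g)\,W=\Lambda\,\bigl(1+O_\nu(\delta)\bigr)\,L(-\sigma u^g)\,W .
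\end{equation}
Put
\[
W_0=\begin{cases}W&\text{if }g>0,\\ L(-\sigma u^g)W&\text{if }g\le0,\end{cases}
\qquad\qquad C_0=\Lambda W_0 .
\]

Assume first that we are not in the special case. By Lemma~\ref{est}, the entries of $W_0$ are power series in $u^{-1}$ with $\nu\ge0$. Since $\det W_0=(1+p/u)^b$, also $\nu(W_0^{-1})\ge0$. So the constant $\kappa$ of Lemma~\ref{round} is at most $|g|$, which is less than $(p-1)\delta$. By \eqref{const}, $C_0$ is integral, and
\[
C_0\equiv\mat0{-u^n}{u^{b-n}}{\tau}\bmod\fm,\qquad
\tau=\begin{cases}\gamma u^{b-n}&\text{if }g\ne0,\\(\gamma+\sigma)u^n&\text{if }g=0.\end{cases}
\]
Parts (1), (2) and (4) now follow from Lemmas~\ref{round} and~\ref{modp}, provided that some frame $B'$ satisfies
\begin{equation}\label{goal}
C_0^{-1}C(B')=1+O_\nu(\delta).
\end{equation}

\emph{Step 1: $n\le b$.} Here \eqref{goal} follows from \eqref{CB} and Lemma~\ref{est}(iii).

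\emph{Step 2: $n>b$.} Here $g>0$, and either $b\le0$ or $(b,n)=(1,2)$. The constant $\sigma$ may be large, so we cancel it. Let $Q^*=0$ if $b\le0$, and let $Q^*=zQ(1)$ if $b=1$, where $Q(1)$ is the value of $Q$ at $z=1$. The row $\varphi(z)^m(Q-Q^*)$ is divisible by $z^m(1-z)^h$. Let $\widetilde B$ be the matrix with rows
\[
Q\quad\text{and}\quad S+c_0\,\varphi(z)^m(Q-Q^*),\qquad\text{where}\quad c_0=\frac{\alpha\sigma}{\beta-\alpha p^{h-b}} .
\]
This replaces $\sigma$ by $\tilde\sigma=\sigma+c_0p^{h-b}$, and $c_0$ is chosen so that $\alpha\tilde\sigma=\beta c_0$. If $\widetilde B$ is a frame, then Lemma~\ref{shear} applied to it gives a frame $B'$ with
\begin{equation}\label{CB2}
C(B')=\varphi(\widetilde J)^{-1}\begin{pmatrix}\alpha Q\\ \beta\varphi(z)^{-m}S-\beta c_0Q^*\end{pmatrix}.
\end{equation}
If $b\le0$, then $\det\widetilde B=\det B$, so $\widetilde B$ is a frame and $\widetilde J=J$. Thus $C(B')=\varphi(J)^{-1}\Lambda W$, and \eqref{goal} holds.

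Let $(b,n)=(1,2)$. Then $Q\in\cO[z]^2$, and $v(c_0)=4-h-v(m)$ because $v(\sigma)=-v(m)$. Since $h-1=(p-1)m$,
\[
Q(1)=-(h-1)\Bigl(\frac1{m-1},\ \frac{p^2}{\alpha(M-3)}\Bigr)\in m\,\cO^2 .
\]
So $c_0Q^*\in p^{4-h}z\,\cO^2$, and
\[
\frac{\det\widetilde B}{z^m(1-z)^h}=1-c_0p^{h-1}\,\frac{Q_1Q_2^*-Q_2Q_1^*}{1-z}\ \in\ 1+p^3(z\cO+z^2\cO)\ \subset\ R^\times .
\]
Hence $\widetilde B$ is a frame, and $\Lambda^{-1}\varphi(\widetilde J)\Lambda=1+O_\nu(\delta)$ as before. Finally $\beta c_0Q^*\in p^2z\,\cO^2$, so the last matrix in \eqref{CB2} is $\Lambda(W+O_\nu(4))$. Again \eqref{goal} holds.

\emph{Step 3: the special case.} Now $n=1$ and $g=-1$. Both $m$ and $h-1$ are congruent to $1$ modulo $p$, so $\theta$ is a unit congruent to $p(m-1)/\alpha$. By Lemma~\ref{est} and \eqref{const}, the matrix $C_0$ is integral, with
\[
C_0=\mat{\alpha}{-u}{O_\nu(2)}{\theta u+O_\nu(2)},\qquad
C_0\equiv\mat0{-u}{u^2}{\theta u+\gamma u^2}\bmod\fm,\qquad \det C_0=(u+p)^3 .
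\]
In particular $\kappa=1$. Let $N=\smat0100$. Direct multiplication gives $C_0^{-1}NC_0=\theta^2u^{-1}N+O_\nu(0)$. Since $Q=(1,-u/\alpha)$, we have $\varphi(J)^{-1}=1+(u^p/\alpha)N+O_\nu(2)$. By \eqref{CB}, $C(B')=\varphi(J)^{-1}C_0$, and so
\[
C_0^{-1}C(B')=U+O_\nu(1),\qquad U=1+\frac{\theta^2u^{p-1}}{\alpha}\,N .
\]
Here $U\in\GL_2(R)$, $\nu(U^{\pm1})=0$ and $\varphi(U)=1+O_\nu(2)$. Hence
\[
C_0^{-1}C(B'U^{-1})=\bigl(C_0^{-1}\varphi(U)C_0\bigr)\bigl(U+O_\nu(1)\bigr)U^{-1}=1+O_\nu(1).
\]
So Lemma~\ref{round} applies, and Lemma~\ref{modp}(i) with $d=1$ gives part (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:cases}

It remains to write Theorem~\ref{uniform} in terms of $r=h-1$. Congruences in this section are modulo $\fm$.

\subsection{The case $5\le a\le p-1$}
Here $b=a+2-p\le1$, $m-1=\frac{r-a}{p-1}$ and $M\equiv a+2$.
\begin{itemize}
\item If $p\nmid r-a$, then $n=2$ and $\gamma\equiv\frac{(r-a)(r-a+1)}{(a-1)(a-2)A}$. We get $\ind(\omega_2^{a+p})$ if $p\mid r-a+1$, and $\Red(\gamma^{-1};a-1,2)$ otherwise.
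\item If $p\mid r-a$, then $n=1$ and $\gamma\equiv\frac{a-r}{apA}$. We get $\ind(\omega_2^{a+1})$ if $p^2\mid r-a$, and $\Red(\gamma^{-1};a,1)$ otherwise.
\end{itemize}

\subsection{The case $a=1$}
Here $b=2$ and $m-1=\frac{r-p}{p-1}$.
\begin{itemize}
\item If $p^2\nmid r-p$, then $n=2$ and $\gamma\equiv\frac{r(r+1)}{2A}$. We get $\ind(\omega_2^{2p})$ if $p\mid r(r+1)$, and $\Red(\gamma^{-1};0,2)$ otherwise.
\item If $p^2\mid r-p$, then $n=1$, $\gamma=\frac{m-1}{\alpha m}\equiv\frac{p-r}{a_p}$ and $\sigma\equiv0$. We get $\Red(\lambda;1,1)$ with $\lambda+\lambda^{-1}=\frac{p-r}{a_p}$.
\end{itemize}

\subsection{The case $a=2$}
Here $b=3$, $m-1=\frac{r-p-1}{p-1}$ and $m-2=\frac{r-2p}{p-1}$.
\begin{itemize}
\item If $p\nmid r(r-1)$, then $n=3$ and $\gamma\equiv0$. We get $\ind(\omega_2^{3p})$.
\item If $p\mid r$, then $n=2$ and $\gamma=\frac{p^2}{\alpha}\cdot\frac{(m-1)(m-2)}{pm(pm-1)}\equiv\frac{r-2p}{2pA}$. We get $\ind(\omega_2^{2p+1})$ if $p^2\mid r-2p$, and $\Red(\gamma^{-1};1,2)$ otherwise.
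\item If $v(r-p-1)=1$, we are in the special case. We get $\Red(\lambda;1,2)$ with $\lambda=\frac{pA}{p+1-r}$.
\item If $p^2\mid r-p-1$, then $n=1$. We get $\ind(\omega_2^{p+2})\cong\ind(\omega_2^{2p+1})$.
\end{itemize}

\subsection{The case $a=3$}
Here $b=4$, $m\equiv3-r$ and $m-2=\frac{r-2p-1}{p-1}$.
\begin{itemize}
\item If $p\nmid(r-1)(r-2)(r-3)$, then $n=3$ and $\gamma=\frac{p^3}{\alpha}\cdot\frac{(m-1)_3}{(pm)_3}\equiv\frac{3\binom r3}{(r-3)A}$. We get $\ind(\omega_2^{3p+1})$ if $p\mid r$, and $\Red(\gamma^{-1};1,3)$ otherwise.
\item If $p\mid r-1$, then $n=2$, $\gamma=\frac{p^2}{\alpha}\cdot\frac{(m-1)(m-2)}{(pm+1)pm}\equiv-\frac{r-2p-1}{2pA}$ and $\sigma\equiv A$. We get $\Red(\lambda;2,2)$ with $\lambda+\lambda^{-1}=A-\frac{r-2p-1}{2pA}$.
\item If $p\mid r-2$, then $n=1$. We get $\ind(\omega_2^{p+3})$.
\item If $p\mid r-3$, then $n=4$ and $\gamma\equiv0$. We get $\ind(\omega_2^{4p})$.
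\end{itemize}
This proves Theorem~\ref{main}.\qed

\begin{rmk}
The excluded class $a=4$ corresponds to $b=6-p$. There the bound $b+p-6$ in the proof of Lemma~\ref{est}(i) is zero, so the factor $\varphi(J)$ can no longer be neglected. As in \cite{GM26}, this class is not treated here.
\end{rmk}

\section{Examples}\label{sec:ex}

These checks are not used in the proof.

\subsection{Table}
Reductions for $a_p=p^2$, computed with Rozensztajn's algorithm \cite{Roz18}, are listed in \cite[\S7.1]{GM26}. Below we evaluate Theorem~\ref{uniform} at the reducible entries of that list. The last column agrees with the computed values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
p & r & (b,m,n) & \text{modulo }\fm & \Vss\\ \hline
5 & 21 & (2,5,2) & \gamma=1 & 1\oplus\omega^2\\ \hline
5 & 30 & (3,7,2) & \gamma=2 & \mu_3\,\omega\oplus\mu_2\,\omega^2\\ \hline
5 & 26 & (3,6,1) & \theta=1 & \omega\oplus\omega^2\\ \hline
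5 & 19 & (4,4,3) & \gamma=2 & \mu_3\,\omega\oplus\mu_2\,\omega^3\\ \hline
5 & 31 & (4,7,2) & \gamma=3,\ \sigma=1 & \Red(\lambda;2,2),\ \lambda+\lambda^{-1}=4\\ \hline
7 & 23 & (0,4,2) & \gamma=4 & \mu_2\,\omega^4\oplus\mu_4\,\omega^2\\ \hline
7 & 47 & (0,8,1) & \gamma=3 & \mu_5\,\omega^5\oplus\mu_3\,\omega\\ \hline
\end{array}
\]

\subsection{Weight $26$ and $p=7$}
The normalized cusp form of level $1$ and weight $26$ has $a_7=7^2\cdot797563208$, so $A\equiv1\bmod7$. Here $(b,m,n)=(1,4,2)$, which falls under Step 2 of the proof of Theorem~\ref{uniform}, and $\gamma\equiv\frac{3\cdot2}{26\cdot25}\equiv1$. The reduction is $\omega^5\oplus\omega^2$. This agrees with the congruence $a_\ell\equiv\ell^2+\ell^5\bmod7$ recalled in \cite[\S7.2]{GM26}.

\end{document}
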